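# The closure ordinals of the modal μ-calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the closure ordinals of the modal μ-calculus are exactly the ordinals $\omega_1\cdot a+\omega\cdot b+c$ with $a,b,c\in\mathbb N$. In particular, every countable closure ordinal is below $\omega^2$, which answers a question of Czarnecki from 2010. One can decide whether a formula has a closure ordinal, and compute it, in exponential time. For the two-way μ-calculus, we prove that the countable closure ordinals are exactly the ordinals below $\omega^\omega$.

## 1. Introduction

Let $\varphi(X)$ be a formula of the modal μ-calculus that is positive in $X$. In a Kripke model, put $\varphi^0=\emptyset$ and $\varphi^{\alpha+1}=\varphi(\varphi^\alpha)$, and take unions at limits. The *closure ordinal* $\mathrm{cl}(\varphi)$ is the least $\alpha$ such that $\varphi^\alpha=\varphi^{\alpha+1}$ in every model. If there is none, we write $\mathrm{cl}(\varphi)=\infty$. For example, $\mathrm{cl}(p\vee\Diamond X)=\omega$ and $\mathrm{cl}(\Box X)=\infty$.

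### Previous results

- Czarnecki [7] showed that every ordinal below $\omega^2$ is a closure ordinal. He asked whether any other countable ordinal is.
- Gouveia and Santocanale [10] showed that every finite sum of $0,1,\omega,\omega_1$ is a closure ordinal.
- Afshari, Barlucchi and Leigh [1], correcting and extending [3], proved the bound $\omega^2$ for countable closure ordinals in the Σ-fragment. In that fragment the iterated variables may not occur under another fixed-point operator.
- Niwiński, Parys and Skrzypczak [13] reproved this, and showed that for the same fragment it is decidable whether the closure ordinal is countable. Their paper, published in September 2026, records Czarnecki's question as open for the full calculus. Deciding whether a closure ordinal exists is listed as a problem in [1]. For the classical problem of deciding finiteness, see [4].
- In the two-way μ-calculus, which has converse modalities, every ordinal below $\omega^\omega$ is a closure ordinal (Milanese and Venema [12]; see also [2]). I know of no earlier upper bound that holds over all two-way models.

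### New results

**Theorem A.** Let $\varphi(X)$ be any formula of the modal μ-calculus that is positive in $X$.

1. Either $\mathrm{cl}(\varphi)=\infty$, or $\mathrm{cl}(\varphi)=\omega_1\cdot a+\omega\cdot b+c$ for natural numbers $a,b,c\le 2^{\mathrm{poly}(|\varphi|)}$.
2. The value $\mathrm{cl}(\varphi)$ is computable in time $2^{\mathrm{poly}(|\varphi|)}$.
3. Deciding whether the closure ordinal exists is EXPTIME-complete, and so is deciding whether it is countable.

By [10], every ordinal $\omega_1\cdot a+\omega\cdot b+c$ occurs, so the classification is complete.

**Theorem B.** Every closure ordinal of the two-way μ-calculus is below $\omega_1^{\,\omega}$, and every countable one is below $\omega^\omega$. Existence and countability are decidable in doubly exponential time.

By [12], the countable two-way closure ordinals are therefore exactly the ordinals below $\omega^\omega$. We do not classify the uncountable ones. All arithmetic on ordinals in this paper is ordinal arithmetic.

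### Method and credits

The proof of Theorem B draws on the decomposition method of Bojańczyk, Dittmann and Kreutzer [6], which builds on Obdržálek [14]. The behaviour of strategies across a directed cut is summarised by finite *profiles*. A piece of a model can then be replaced by another piece with the same profiles, or by a small game in which one player names a profile and the other picks an exit.

Profiles determine whether a formula is true, but not the stage at which it becomes true. For Theorem A, we show that a late stage has a certificate consisting of only four positional strategies. We cut the certified model into one-vertex pieces, and use similar summaries of them to assemble models with much later stages.

The finite game that guides the assembly adapts Bojańczyk's limitedness game [5]. Our "wait" and "attack" phases resemble the "trunk" and "reach" modes of [13], and the two kinds of waiting reflect the continuity results of [9, 10]. Section 7 uses the profile game of [6] in the style of Walukiewicz's reduction for pushdown games [15].

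We use the following standard facts [11, 16].

- The evaluation game of a μ-calculus formula captures its semantics.
- In a parity game with finitely many priorities, on an arena of any cardinality, every position is won by one of the players. Each player has one positional strategy that wins from that player's whole winning region.
- A finite parity game of size $L$ with $h$ priorities is solvable in time $L^{O(h)}$.
- A Boolean combination of two nondeterministic Büchi automata with $m$ states can be converted to a deterministic parity automaton with $2^{\mathrm{poly}(m)}$ states and $\mathrm{poly}(m)$ priorities. The time is polynomial in this bound and the alphabet size.

## 2. Games and ranks

A *scheme* $\mathcal A$ has a finite set $Q$ of states, an initial state $q_0$, and priorities $\Omega:Q\to\{0,\dots,d\}$ with $d$ odd. Each state is one of the following:

- a literal;
- a $\vee$-state or $\wedge$-state, with a possibly empty set of successor states;
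- a modal state $\Diamond_{\mathsf a}q'$ or $\Box_{\mathsf a}q'$, where $\mathsf a$ is an action;
- a *tick state*, with one successor state.

The tick states are exactly the states of priority $d$. We write $n$ for the size of $\mathcal A$, counting $d$ in unary.

On a model $M$, the scheme defines a game between Eve and Adam with positions $(v,q)$. Modal moves follow an $\mathsf a$-edge, and all other moves keep the vertex. Literals have no moves. Eve owns the $\vee$-, $\Diamond$- and tick positions and the false literals. Adam owns the rest.

A player who cannot move loses. Eve wins an infinite play if the highest priority occurring infinitely often is even. A *tick* is a move out of a tick position. Thus Adam wins every play with infinitely many ticks.

For a set $Y$ of positions, the *tick game for $Y$* stops just after the first tick, and Adam then wins if and only if the position reached is in $Y$. Plays without ticks are judged as usual. Let $T(Y)$ be Adam's winning region. The operator $T$ is monotone, so the sequence
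$$Y_0=\text{all positions},\qquad Y_{\alpha+1}=T(Y_\alpha),\qquad Y_\lambda=\bigcap_{\alpha<\lambda}Y_\alpha\quad(\lambda\text{ a limit})$$
is decreasing. The *rank* $r(p)$ is the largest $\alpha$ with $p\in Y_\alpha$, or $\infty$ if $p$ lies in every $Y_\alpha$. Put
$$\mathrm{cl}(\mathcal A)=\sup\{\,r(v,q_0)+1 : (M,v)\text{ a pointed model with } r(v,q_0)<\infty\,\}.$$

A formula $\varphi(X)$ in negation normal form gives a scheme. Take its usual evaluation game with $q_0=\varphi$, and make $X$ a tick state with successor $q_0$. By induction on $\alpha$,
$$v\in\varphi^\alpha\iff r(v,q_0)<\alpha .$$
For the successor step, note that the tick game for $Y_\alpha$ is the evaluation game of $\varphi$ with $X$ interpreted as $\varphi^\alpha$. Hence $\mathrm{cl}(\varphi)=\mathrm{cl}(\mathcal A)$, and we work with schemes from now on.

**Lemma 1.** For a position $p$ and an ordinal $\beta$, the following are equivalent.

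(a) $r(p)\le\beta$.

(b) Eve has a winning strategy from $p$, together with a rule for announcing an ordinal after each tick, such that in every play the announcements are below $\beta$ and strictly decreasing.

In (b) one can arrange that every position reached by a tick has rank below $\beta$. Moreover, Eve wins from $p$ if and only if $r(p)<\infty$.

*Proof.* Assume (a). Eve follows a winning strategy in the tick game for $Y_\beta$. A tick leads to a position of some rank $\gamma<\beta$. She announces $\gamma$ and starts again with $\gamma$. This happens only finitely often, so she wins.

Assume (b). By induction on $\beta$, the first tick of any play leads to a position whose rank is at most the announcement, hence below $\beta$. So Eve wins the tick game for $Y_\beta$, which gives (a).

Finally, the positions of rank $\infty$ form a set $Y$ with $T(Y)=Y$. From $Y$, Adam wins by repeating his strategy in the tick game for $Y$. ∎

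## 3. Rounds

Let $K=\{1,\omega,\omega_1\}$. For each $\kappa\in K$ we define a game operator $R_\kappa$ that stands in for adding $\kappa$ to the rank. Put $R_1(Y)=T(Y)$.

For $\kappa\in\{\omega,\omega_1\}$, the *$\kappa$-waiting game for $Y$* is the original game with these changes:

- at a position outside $T(Y)$, play stops and Eve wins;
- at a $\Box$-position in $T(Y)$, play stops and Adam wins;
- if $\kappa=\omega$, Adam also wins every play with infinitely many $\Diamond$-moves.

This is a parity game: for the last rule, give the $\Diamond$-positions priority $d$. Let $R_\kappa(Y)$ be Adam's winning region. Then $R_\kappa$ is monotone and $R_\kappa(Y)\subseteq T(Y)$.

**Lemma 2.** Let $\kappa\in\{\omega,\omega_1\}$. Let $\sigma$ be a positional strategy that wins the $\kappa$-waiting game for $Y$ from Eve's whole winning region. There is a function $g$ from this region to the ordinals below $\kappa$ such that, along the moves of the waiting game consistent with $\sigma$:

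- $g$ never increases;
- $g$ strictly decreases on ticks;
- if $\kappa=\omega$, then $g$ also strictly decreases on modal moves.

*Proof.* These moves form a finitely branching graph, since all $\Box$-positions are terminal. Call a move *marked* if $g$ is required to decrease on it. As $\sigma$ is winning, no path has infinitely many marked moves.

Write $p'\prec p$ if some path from $p$ to $p'$ has its last move, and no other, marked. The relation $\prec$ is well-founded. By finite branching, each $p$ has countably many predecessors. If $\kappa=\omega$, it has finitely many, because unmarked moves keep the vertex.

Define $g(p)=\sup\{g(p')+1:p'\prec p\}$. Since $\kappa$ is regular, induction gives $g(p)<\kappa$. The three properties follow from the definition of $\prec$. ∎

**Lemma 3.** $Y_{\gamma+\kappa}\subseteq R_\kappa(Y_\gamma)$ for every ordinal $\gamma$ and every $\kappa\in K$.

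*Proof.* For $\kappa=1$ this is the definition. Otherwise let $p\notin R_\kappa(Y_\gamma)$, and take $\sigma$ and $g$ from Lemma 2.

Eve follows $\sigma$, and announces $\gamma+g(p')$ after a tick leading to $p'$. If the play leaves $T(Y_\gamma)$, the rank is at most $\gamma$, and she switches to the strategy and announcements of Lemma 1 for $\gamma$. She wins, and the announcements decrease. So $r(p)\le\gamma+g(p)<\gamma+\kappa$. ∎

Suppose Adam has three strategies $\tau_1,\tau_\omega,\tau_{\omega_1}$. We name some kinds of play segments.

- A *$1$-wait* has no moves.
- For $\kappa\ne1$, a *$\kappa$-wait* follows $\tau_\kappa$ and ends just after its first $\Box$-move. An $\omega$-wait may instead end just after any $\Diamond$-move, provided no $\Box$-move has occurred.
- An *attack* follows $\tau_1$ and ends just after its first tick.
- A *$\kappa$-round* is a $\kappa$-wait followed by an attack.
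- For $\kappa\neq1$, a *failed $\kappa$-wait* is a maximal play that follows $\tau_\kappa$, has no $\Box$-move, and is won by Eve. For $\kappa=\omega$ it must also have only finitely many $\Diamond$-moves.
- A *failed attack* is a maximal play that follows $\tau_1$, has no tick, and is won by Eve.

The next lemma says that three strategies serve any finite chain of targets at once.

**Lemma 4.** Let $\mathcal Y$ be a finite family of sets of positions, totally ordered by inclusion. There are positional strategies $\tau_1,\tau_\omega,\tau_{\omega_1}$ such that for all $Y\in\mathcal Y$ and $\kappa\in K$:

(a) from $R_\kappa(Y)$ there is no failed $\kappa$-wait, and every $\kappa$-wait ends in $T(Y)$;

(b) from $T(Y)$ there is no failed attack, and every attack ends in $Y$.

*Proof.* Fix $\kappa$. For each $Y\in\mathcal Y$, choose a positional strategy $\tau^Y$ that wins the game defining $R_\kappa(Y)$ from all of $R_\kappa(Y)$. If $\kappa\ne1$, extend it to each $\Box$-position in $T(Y)$ by choosing a successor in $T(Y)$. Such a successor exists because $T(Y)$ is Adam's winning region in the tick game.

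Let $Y(p)$ be the smallest $Y\in\mathcal Y$ with $p\in R_\kappa(Y)$, and put $\tau_\kappa(p)=\tau^{Y(p)}(p)$. Where $Y(p)$ is undefined, choose any available move.

Consider a play following $\tau_\kappa$ from $R_\kappa(Y)$. Follow it up to its first $\Box$-position if $\kappa\neq1$, and up to its first tick position if $\kappa=1$. Along this part, $Y(p)$ is defined, is contained in $Y$, and can only shrink. So Adam is never stuck, and waits and attacks end where claimed.

If this part is infinite, then $Y(p)$ is eventually a constant $Y'$. A tail of the play then follows $\tau^{Y'}$ inside $R_\kappa(Y')$. Adam wins that tail in the game defining $R_\kappa(Y')$, so the play is not a failure. ∎

## 4. Tiles and defects

We now describe models together with four strategies, named $\sigma$ for Eve and $\tau_1,\tau_\omega,\tau_{\omega_1}$ for Adam.

A *direction* is a pair $(\sigma,q)$ with $q$ a $\Diamond$-state, or a pair $(\tau_\kappa,q)$ with $q$ a $\Box$-state. Its action is the action of $q$. Let $D$ be the set of directions. By adding an unreachable modal state we may assume $D\neq\emptyset$.

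A *tile* specifies:

- truth values for the propositions of $\mathcal A$;
- a set of *enabled* actions of $\mathcal A$;
- a successor chosen by $\sigma$ for each $\vee$-state that has one;
- a successor chosen by each $\tau_\kappa$ for each $\wedge$-state that has one.

There are $2^{\mathrm{poly}(n)}$ tiles.

A *$D$-tree* is a rooted tree in which every non-root node has a direction, and every node has at least one child in each direction. An example is $D^*$. A *tiling* assigns a tile to each node. It defines a Kripke model, with an $\mathsf a$-edge from $u$ to a child $u'$ exactly when the direction of $u'$ has action $\mathsf a$ and $\mathsf a$ is enabled at $u$.

A play in this model *follows* a strategy name $\rho$ if the owner of $\rho$ makes the choices written on the tiles and, from each of that player's modal states $q$, moves to some child in direction $(\rho,q)$. So waits, attacks and their failures make sense in a tiling.

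In each $\kappa$-round we insert a formal event, a *payment of type $\kappa$*, between the wait and the attack. A *defect* of a tiling is a play from $(\text{root},q_0)$, annotated in one of three ways:

- **(D1)** a maximal play that follows $\sigma$ and is won by Adam, with no payments;
- **(D2)** finitely many rounds, then a $\kappa$-wait, a payment of type $\kappa$, and a failed attack;
- **(D3)** finitely many rounds, then a payment of type $\kappa$, and a failed $\kappa$-wait.

The *word* of a defect is the sequence of its payment types.

**Lemma 5.** Suppose Eve wins from $(v,q_0)$ in a model $M$, and let $\mathcal Y$ be a finite chain of sets of positions. Call a word $\lambda_1\cdots\lambda_\ell\in K^*$ *covered* if there are $Z_0,\dots,Z_\ell\in\mathcal Y$ with
$$(v,q_0)\in Z_0,\qquad Z_{m-1}\subseteq R_{\lambda_m}(Z_m)\quad(1\le m\le\ell).$$
Then some tiling of $D^*$ has no defect with a covered word.

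*Proof.* Take a positional winning strategy $\sigma$, defined wherever Eve can move, and take the strategies of Lemma 4. Define $h:D^*\to M$ as follows. The root goes to $v$. The child of $u$ in direction $(\rho,q)$ goes to the vertex that $\rho$ chooses at $(h(u),q)$, or to $h(u)$ if there is no move.

The tile at $u$ records the valuation and the strategy choices at $h(u)$. It enables exactly the actions for which $h(u)$ has a successor. Then $h$ maps plays following $\rho$ to plays following $\rho$, and maximal plays to maximal plays with the same winner.

There is no defect (D1), since $\sigma$ is winning. Consider a defect (D2) or (D3) with a covered word of length $\ell$, and map it to $M$. By Lemma 4 and induction, after its $\ell-1$ complete rounds it is in $Z_{\ell-1}\subseteq R_{\lambda_\ell}(Z_\ell)$. Lemma 4 now excludes the final failure. ∎

### An automaton for defects

Defects are recognised by a nondeterministic automaton $\mathcal B$ that guesses the annotated play. Its states are pairs of a mode and a state $q\in Q$, with these priorities:

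| Mode | Priority |
|---|---|
| following $\sigma$ | $\Omega(q)+1$ |
| between rounds, in a $\kappa$-wait, or about to pay $\kappa$ | $1$ |
| in an attack, possibly a failed one | $\Omega(q)$ |
| in a failed $\kappa$-wait | $\Omega(q)$, but $d$ on $\Diamond$-states if $\kappa=\omega$ |

Runs start at the root with $q=q_0$, in the mode "following $\sigma$" or the mode "between rounds". A transition either stays at the node or moves to a child. Its availability depends only on the current tile and the direction of that child. Payments are transitions that stay at the node.

Some defects are finite, or remain at one node forever. To treat them uniformly, add a sink state of priority $0$ that may move to every child. Allow a transition to the sink whenever the defect can be completed at the current node without further payments.

Call a run *accepting* if it descends forever, makes finitely many payments, and has even highest recurring priority. Each defect yields an accepting run with the same payments at the same nodes, and conversely. The state set $S$ of $\mathcal B$ has size $O(n)$.

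## 5. From finite counts to ordinals

This section shows that if short defects can be avoided, then so can all defects whose payments are labelled by decreasing ordinals, provided each node offers only finitely many ordinals.

A *tariff* consists of a number $k$ and a relation $\Delta\subseteq\{0,\dots,k\}\times K\times\{0,\dots,k\}$ that is upward closed in its first coordinate. View $\Delta$ as a graph with edges labelled by $K$. A word is *allowed* if it labels a path starting at $k$.

A *supply* on a $D$-tree consists of:

- an ordinal $\theta$;
- a monotone map $\mathrm{cls}:[0,\theta]\to\{0,\dots,k\}$ with $\mathrm{cls}(\theta)=k$;
- a finite set $F(u)\subseteq[0,\theta]$ for each node $u$.

Consider a run or defect whose payments have types $\lambda_1,\dots,\lambda_\ell$ and occur at nodes $u_1,\dots,u_\ell$. A *funding* is a sequence $\theta=\beta_0>\beta_1>\dots>\beta_\ell$ with
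$$\beta_m\in F(u_m),\qquad(\mathrm{cls}(\beta_{m-1}),\lambda_m,\mathrm{cls}(\beta_m))\in\Delta\qquad(1\le m\le\ell).$$
Its *budget* is $\beta_\ell$.

**Lemma 6.** For a scheme and a tariff there are a number $N\le(k+2)^{\mathrm{poly}(n)}$ and a game between Builder and Refuter, solvable in time $(k+2)^{\mathrm{poly}(n)}$, with the following properties.

(a) If Refuter wins, every tiling of $D^*$ has a defect whose word is allowed and has length at most $N$.

(b) If Builder wins, then for every $D$-tree and every supply, some tiling has no funded defect.

*Proof.* The *profile* of a tile $t$ and a direction $e$ is the set of triples $((s,j),f,(s',j'))$ for which $\mathcal B$ has a path of the following kind:

- it starts in state $s$ at a node with tile $t$;
- it stays there until its last transition, which enters a child in direction $e$ in state $s'$;
- its payment types label a $\Delta$-path from $j$ to $j'$;
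- the *flag* $f$ is $1$ if it makes a payment, and $0$ otherwise.

**The game.** A *marking* is a partial map $S\to\{0,\dots,k\}$. The initial marking $A_0$ sends the two initial states to $k$.

In step $m$, Builder chooses a tile $t_m$. Refuter then chooses a direction $e_m$ and a possibly empty marking $A_{m+1}$. For each $s'\in\operatorname{dom}A_{m+1}$ he also chooses a *parent* $s\in\operatorname{dom}A_m$ and a flag $f$ such that
$$((s,A_m(s)),\,f,\,(s',A_{m+1}(s')))$$
lies in the profile of $t_m$ and $e_m$.

A *thread* is a sequence $s_0,s_1,\dots$ in which $s_m$ is the parent of $s_{m+1}$ in step $m$. Refuter wins if both of the following hold.

- **(R1)** No thread has infinitely many flags equal to $1$.
- **(R2)** For some $m$ and some $s\in\operatorname{dom}A_m$, there is an accepting run without payments from $s$ along the branch $t_me_mt_{m+1}e_{m+1}\cdots$.

Condition (R2) and the negation of (R1) are recognised by nondeterministic Büchi automata with $\mathrm{poly}(n)$ states. These automata ignore the values of the markings. Determinising and taking the product with the markings gives a parity game of size $L\le(k+2)^{\mathrm{poly}(n)}$ with $\mathrm{poly}(n)$ priorities. This gives the time bound. Put $N=L|S|^2(k+1)$.

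**Proof of (a).** Fix a positional winning strategy for Refuter in the parity game.

In plays following it, no thread has more than $L|S|$ flags equal to $1$. Otherwise two flagged steps $m<m'$ would begin at the same game position with $s_m=s_{m'}$. Builder could then repeat $t_m,\dots,t_{m'-1}$ forever. Refuter's answers would repeat too, violating (R1).

Given a tiling of $D^*$, let Builder play its tiles along the branch that Refuter chooses. Take $m$ and $s$ from (R2), and follow the parents of $s$ back to $A_0$. Realise each link with flag $0$ by a path without payments. Realise each link with flag $1$ by a shortest path between the same pairs $(s,j)$ and $(s',j')$. Such a path has at most $|S|(k+1)$ payments.

Concatenate these paths and append the run from (R2). The result is an accepting run whose word is allowed and has length at most $N$.

**Proof of (b).** Fix a winning strategy for Builder, a $D$-tree and a supply. We define the tiling from the root downwards.

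Suppose the proper ancestors of $u$ have been tiled. Let $B_u(s)$ be the largest budget of a funded run whose last transition enters $u$ in state $s$. It is undefined if there is no such run. At the root, use the runs of length zero. The maximum exists because the ancestors of $u$ offer only finitely many ordinals.

We associate with $u$ a partial play that follows Builder's strategy and has current marking $\mathrm{cls}\circ B_u$. At the root this is the empty play. The tile at $u$ is Builder's next move.

For a child $u'$, let Refuter answer with the direction of $u'$ and the marking $\mathrm{cls}\circ B_{u'}$. To choose the parent of $s'$, take a funded run attaining $B_{u'}(s')$, and let $s$ be the state in which it enters $u$. Replace its initial part by a funded run attaining $B_u(s)$. The result is still funded, since $\mathrm{cls}$ is monotone and $\Delta$ is upward closed. Its budget has not dropped, so by maximality it is still $B_{u'}(s')$.

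Let $s$ be the parent of $s'$, with flag $1$ exactly when this run pays at $u$. The run shows that this choice is legal. Moreover,
$$B_{u'}(s')\le B_u(s),\quad\text{with strict inequality if the flag is }1.$$

So (R1) holds along every branch. Since Builder wins, (R2) fails along every branch.

A funded defect would give a funded accepting run. After its last payment, this run enters some node $u$ in a state belonging to $\operatorname{dom}B_u$. The rest of the run would witness (R2), a contradiction. ∎

## 6. The classification

Let $\kappa_0,\dots,\kappa_k$ be a sequence of *blocks* from $K$. We also allow the one-block sequence $\kappa_0=\infty$. Put
$$\alpha_0=0,\qquad\alpha_{i+1}=\alpha_i+\kappa_i,\qquad\alpha=\alpha_{k+1},$$
and define
$$1^-=0,\qquad\omega^-=1,\qquad\omega_1^-=\omega,\qquad\infty^-=\omega_1 .$$
Apply Lemma 6 to the tariff
$$\Delta=\{(j,\kappa_i,i): i<j\le k\}\ \cup\ \{(j,\kappa_i^-,i): i\le j\le k,\ \kappa_i\ne1\},$$
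and let $N$ be the resulting number.

**Proposition 7.** The following are equivalent.

1. $\mathrm{cl}(\mathcal A)\ge\alpha$.
2. $\mathrm{cl}(\mathcal A)>\alpha_k+\kappa_k^-\cdot N$.
3. Builder wins.

*Proof.* **1 ⇒ 2.** This holds because $\kappa_k^-\cdot N<\kappa_k$.

**2 ⇒ 3.** Choose a pointed model with $\alpha_k+\kappa_k^-\cdot N\le r(v,q_0)<\infty$. Eve wins from $(v,q_0)$ by Lemma 1. Let $\mathcal Y$ consist of the sets $Y_\delta$ with $\delta=\alpha_i+\kappa_i^-\cdot m$, where $i\le k$ and $m\le N$. By Lemmas 5 and 6(a), it suffices to show that every allowed word $\lambda_1\cdots\lambda_\ell$ with $\ell\le N$ is covered.

Let $k=j_0,j_1,\dots,j_\ell$ be a $\Delta$-path for the word, and put
$$\delta_m=\alpha_{j_m}+\kappa_{j_m}^-\cdot(N-m).$$
We claim that $\delta_m+\lambda_m\le\delta_{m-1}$. Write $i=j_m$. If $j_{m-1}=i$, then $\lambda_m=\kappa_i^-$ and equality holds. Otherwise $j_{m-1}>i$ and $\lambda_m\le\kappa_i$, so
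$$\delta_m+\lambda_m\le\alpha_i+\kappa_i^-\cdot(N-m)+\kappa_i=\alpha_{i+1}\le\delta_{m-1}.$$
Lemma 3 now gives $Y_{\delta_{m-1}}\subseteq R_{\lambda_m}(Y_{\delta_m})$. Since $(v,q_0)\in Y_{\delta_0}$, the word is covered.

**3 ⇒ 1.** Fix an ordinal $\theta$ with $\alpha_k\le\theta<\alpha$. It suffices to construct a model with $\theta\le r(\text{root},q_0)<\infty$.

Let $\mathrm{cls}(\beta)$ be the largest $i\le k$ with $\alpha_i\le\beta$. For $0<\beta\le\theta$, let $i=i(\beta)$ be the index with $\alpha_i<\beta\le\alpha_{i+1}$, and put
$$\lambda(\beta)=\begin{cases}\kappa_i&\text{if }\beta=\alpha_{i+1},\\ \kappa_i^-&\text{otherwise.}\end{cases}$$
Then $\lambda(\beta)\in K$, and
$$(\mathrm{cls}(\beta),\lambda(\beta),\mathrm{cls}(\gamma))\in\Delta\quad\text{whenever }\alpha_{i(\beta)}\le\gamma<\beta.\tag{$*$}$$
If $\lambda(\beta)=1$, then $\beta$ is a successor. If $\lambda(\beta)=\omega$, then $[\alpha_{i(\beta)},\beta)$ is countable, and we fix a surjection $E_\beta$ from $\mathbb N$ onto it.

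Take the $D$-tree $(D\times[0,\theta])^*$, in which the child $u(e,\xi)$ of $u$ has direction $e$. Let $F(\text{root})$ be the closure of $\{\alpha_0,\dots,\alpha_k,\theta\}$ under immediate predecessors. Let $F(u(e,\xi))$ be the closure under immediate predecessors of
$$F(u)\ \cup\ \{\xi\}\ \cup\ \{E_\beta(m): 0<\beta\in F(u),\ \lambda(\beta)=\omega,\ m\le|u|\}.$$
These sets are finite. By Lemma 6(b), choose a tiling with no funded defect.

A defect (D1) has no payments, so it is always funded. Hence there is none, and Eve wins by following $\sigma$. Thus $r(\text{root},q_0)<\infty$. The lower bound is the following claim, applied to the empty sequence of rounds.

*Claim.* If a finite sequence of complete rounds from the root has a funding with budget $\beta$ and ends at $p=(u,q)$, then $r(p)\ge\beta$.

We use induction on $\beta$. Note that $\beta\in F(u)$, since the sets $F$ grow along branches. Suppose $r(p)<\beta$, and write $i=i(\beta)$ and $\lambda=\lambda(\beta)$. If $\lambda=1$, let $\gamma$ be the predecessor of $\beta$. Otherwise let $\gamma=\max(r(p),\alpha_i)$. In both cases $\alpha_i\le\gamma<\beta$ and $r(p)\le\gamma$.

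Let Eve play from $p$ by the winning strategy of Lemma 1, under which every tick leads to rank below $\gamma$. We first produce a $\lambda$-wait ending at a node $u'$ with $\gamma\in F(u')$.

If $\lambda=1$, then $\gamma\in F(u)$ already. Otherwise let Adam follow $\tau_\lambda$. At his first $\Box$-move he chooses the child in the prescribed direction whose ordinal coordinate is $\gamma$, and the wait ends. If $\lambda=\omega$, we also end the wait as soon as a $\Diamond$-move enters a node $u'$ with $\gamma\in F(u')$.

Suppose the wait never ends in these ways. We then obtain a maximal play without $\Box$-moves that Eve wins. If $\lambda=\omega$, it has only finitely many $\Diamond$-moves, because $\gamma$ is a value of $E_\beta$ and so is offered at all sufficiently deep descendants of $u$. The play is therefore a failed $\lambda$-wait. Put a payment with label $\alpha_i\in F(u)$ in front of it. By $(*)$ this gives a funded defect (D3), which is impossible.

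So the wait ends as required. Pay with label $\gamma$, which $(*)$ permits, and let Adam follow $\tau_1$. If no tick follows, we obtain a funded defect (D2), which is also impossible.

Hence the round is completed, with budget $\gamma$, at a position $p'$ reached by a tick. Eve's strategy gives $r(p')<\gamma$, while the induction hypothesis gives $r(p')\ge\gamma$. This contradiction proves the claim and the proposition. ∎

### Proof of Theorem A

Let $N(k)=(k+2)^{\mathrm{poly}(n)}$ bound the number $N$ for all sequences of $k+1$ blocks. Suppose $\mathrm{cl}(\varphi)<\infty$. We apply the contrapositive of 2 ⇒ 1 three times.

- The single block $\infty$ gives $\mathrm{cl}(\varphi)\le\omega_1\cdot N(0)$. So $\mathrm{cl}(\varphi)=\omega_1\cdot a+\eta$ with $a\le N(0)$ and $\eta<\omega_1$.
- The sequence of $a+1$ blocks $\omega_1$ gives $\eta\le\omega\cdot N(a)$. So $\eta=\omega\cdot b+c$ with $b\le N(a)$ and $c<\omega$.
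- The sequence of $a$ blocks $\omega_1$ followed by $b+1$ blocks $\omega$ gives $c\le N(a+b)$.

All three bounds are $2^{\mathrm{poly}(n)}$. This proves part 1.

For part 2, Proposition 7 decides "$\mathrm{cl}(\varphi)\ge\alpha$" in time $(k+2)^{\mathrm{poly}(n)}$. First test $\alpha=\infty$. If that test fails, find $a$, then $b$, then $c$, each time adding blocks until the test fails. There are $2^{\mathrm{poly}(n)}$ tests, and each has $k\le2^{\mathrm{poly}(n)}$.

For part 3 it remains to prove hardness. Satisfiability of a μ-calculus sentence $\psi$ is EXPTIME-hard [8]. For a fresh proposition $p$, put
$$\varphi(X)=\Diamond(\neg p\wedge\psi)\wedge\Box(\neg p\vee X).$$
If $\psi$ is unsatisfiable, then $\mathrm{cl}(\varphi)=0$. Otherwise take a model in which $\psi$ holds at some $w$ and $p$ is false everywhere. For any ordinal $\theta$, add points $\xi<\theta$ satisfying $p$, with edges from $\xi$ to $w$ and to every $\zeta<\xi$. The point $\xi$ first appears in $\varphi^{\xi+1}$. Hence $\mathrm{cl}(\varphi)=\infty$. ∎

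**Remarks.** Theorem A also holds for simultaneous fixed points $X_i=\varphi_i(X_1,\dots,X_m)$, the setting of [1, 13]. Make each $X_i$ a tick state with successor $\varphi_i$, and take the maximum over the initial states $\varphi_i$.

The model built in Proposition 7 is countable when $\theta$ is. So the closure ordinal over countable models, as defined in [1], equals $\min(\mathrm{cl}(\varphi),\omega_1)$.

## 7. The two-way calculus

Now the actions come in converse pairs $\mathsf a,\bar{\mathsf a}$. In a *two-way model*, the $\bar{\mathsf a}$-edges are exactly the reversed $\mathsf a$-edges. Define $\mathrm{cl}^{\leftrightarrow}(\mathcal A)$ like $\mathrm{cl}(\mathcal A)$, using only two-way models.

Let $M$ be a tree model, with one action on each edge from a parent to a child. Let $M^{\leftrightarrow}$ be obtained by adding the converse edges. Every pointed model is bisimilar to its unravelling $M$. If the original model is two-way, it is also bisimilar to $M^{\leftrightarrow}$. Strategies can be copied along a bisimulation, so ranks are preserved. It therefore suffices to consider the roots of such trees.

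An *excursion* in $M^{\leftrightarrow}$ is a play segment that starts by moving from a node to a child, and ends with the first move back to that node. Its *outcome* is $(s,j)$, where $s$ is the state on return and $j$ is the highest priority seen below the node.

### Replacing excursions by profiles

In this section a *profile* is a set $P\subseteq Q\times\{0,\dots,d\}$ of permitted outcomes. Write
$$P/j=\{(s,i):(s,\max(i,j))\in P\}.$$

We define a scheme $\mathcal A'$ of size $2^{\mathrm{poly}(n)}$, to be played on $M$. Its *main states* are $[q,\mathsf b,P]$, with priority $\Omega(q)$. Here $\mathsf b$ records the action leading to the parent. The initial state is $[q_0,\text{none},\emptyset]$. Put $P'=P/\Omega(q)$.

If $q$ is not modal, then $[q,\mathsf b,P]$ is of the same kind as $q$, with successors $[q',\mathsf b,P']$ for the successors $q'$ of $q$.

If $q$ is $\Diamond_{\mathsf a}q'$ or $\Box_{\mathsf a}q'$, the owner of $q$ chooses between two options.

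- **Return**, available only if $\mathsf a=\mathsf b$. The play ends, and Eve wins if and only if $(q',0)\in P'$.
- **Call.** Eve names a profile $C$. The play reaches a *split state*, where Adam chooses one of the following.
  - **Descend:** go to the modal state $\Diamond_{\mathsf a}[q',\bar{\mathsf a},C]$ or $\Box_{\mathsf a}[q',\bar{\mathsf a},C]$, matching the kind of $q$.
  - **Jump:** pick $(s,j)\in C$ and pass through a state of priority $j$ to $[s,\mathsf b,P'/j]$. The intermediate state is a tick state if $j=d$.

All other auxiliary states have priority $0$.

Suppose the latest descent named $C$. The current profile is then $C/j$, where $j$ is the highest priority passed since that descent. So a return is won by Eve exactly when its outcome belongs to $C$.

Fix a tree $M$. Let $r$ be the rank of the initial position of $\mathcal A$ on $M^{\leftrightarrow}$, and let $r'$ be that of $\mathcal A'$ on $M$.

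**Lemma 8.** $r'\le r$.

*Proof.* Assume $r<\infty$, and fix a strategy with announcements below $r$, as in Lemma 1. While playing $\mathcal A'$, Eve maintains a play $\pi$ of $\mathcal A$ that follows this strategy and ends at the same node and state $q$.

Non-modal moves are copied. At a $\Diamond$-state she returns if her strategy moves to the parent, and calls otherwise. At any call she names the set of outcomes of all excursions that can immediately continue $\pi$ under her strategy. A descent is copied. After a jump she appends to $\pi$ such an excursion with the chosen outcome.

A return completes an excursion that follows her strategy, so she wins it. She is never stuck elsewhere. An infinite play has the same highest recurring priority as $\pi$, so she wins that too.

Each tick in $\mathcal A'$ corresponds to at least one new tick in $\pi$. She repeats the last announcement made in $\pi$. Lemma 1 gives $r'\le r$. ∎

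For the other direction, let $\sigma$ be a winning strategy for Eve in $\mathcal A'$, not necessarily positional. A *weighting* assigns an ordinal $w(h)$ to each finite play $h$ following $\sigma$, subject to two conditions.

- **(W1)** The weight never increases along a play, and it strictly decreases on ticks.
- **(W2)** Let $h$ end in a split state. Let $h'$ and $h''$ extend it to the next main state, by a jump of priority $d$ and by a descent respectively. Then $w(h')+w(h'')\le w(h)$.

If $w(h)$ is a power of $\omega$, then (W2) at $h$ follows from (W1), because $w(h')<w(h)$ implies $w(h')+w(h)=w(h)$.

**Lemma 9.** If a winning strategy has a weighting with initial weight $\beta$, then $r\le\beta$. In particular, $r'<\infty$ implies $r\le\omega^{r'}$.

*Proof.* While playing $\mathcal A$ at depth $m$, Eve maintains a play $h$ of $\mathcal A'$ that follows $\sigma$ and ends in the corresponding main state. Let $h_1,\dots,h_m$ be the prefixes of $h$ that end at the split states where it descended.

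Eve takes her own choices from $\sigma$. Non-modal moves are copied. A move to a child is recorded as a call followed by a descent. A move to the parent corresponds to a return. Since $\sigma$ is winning, the outcome lies in the profile named at $h_m$. Eve then replaces $h$ by $h_m$ followed by the jump with that outcome.

She is never stuck. In an infinite play, every completed excursion lies in a maximal completed one, because it starts at finite depth. Replacing the maximal ones by jumps gives an infinite play following $\sigma$ with the same highest recurring priority. So Eve wins.

Let $J(h_i)$ be the largest weight obtained by extending $h_i$ to the next main state by a jump of priority $d$. If there is no such jump, put $J(h_i)=0$. Define
$$\Phi=J(h_1)+\dots+J(h_m)+w(h).$$
Consider how $\Phi$ changes.

- By (W1), a non-modal move does not increase $\Phi$, and a tick strictly decreases it.
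- By (W1) and (W2), a move to a child does not increase $\Phi$.
- A return with outcome $(s,d)$ does not increase $\Phi$, since the new weight is at most $J(h_m)$.
- After a return with outcome $(s,j)$ and $j<d$, the value of $\Phi$ is at most its value just before that excursion. The excursion contained no tick.

So between ticks, $\Phi$ never exceeds its value just after the previous tick, or its initial value $\beta$ if there has been none. Eve announces $\Phi$ after each tick, and Lemma 1 gives $r\le\beta$.

For the last statement, apply Lemma 1 to $\mathcal A'$. Take $w(h)=\omega^\gamma$, where $\gamma$ is the latest announcement in $h$, or $r'$ if there is none. ∎

**Lemma 10.** Let $\kappa\in\{\omega,\omega_1\}$. In the game of $\mathcal A'$ on $M$, let $H_0$ be the set of all positions and let $H_{m+1}=R_\kappa(H_m)$. If the initial position is not in $H_N$, then $r<\kappa^N$.

*Proof.* Eve plays in stages $m=N-1,\dots,0$. Stage $m$ starts outside $H_{m+1}$ and has two parts.

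In the first part she follows a positional winning strategy in the $\kappa$-waiting game for $H_m$. Let $g$ be its function from Lemma 2.

The second part begins as soon as the position is outside $T(H_m)$. She then follows a winning strategy in the tick game for $H_m$. A tick in this part leads outside $H_m$ and starts stage $m-1$. This cannot happen when $m=0$. Every play eventually stays in one part, so the strategy is winning.

In the second part of stage $m$, use the weight $\kappa^m$. In the first part, at position $p$, use
$$\omega^m\cdot2^{\,g(p)+1}\quad\text{if }\kappa=\omega,\qquad\qquad\omega_1^{\,m}\cdot\omega^{\,g(p)+1}\quad\text{if }\kappa=\omega_1 .$$
The weights of the first part lie strictly between $\kappa^m$ and $\kappa^{m+1}$. Together with Lemma 2, this gives (W1).

All weights are powers of $\omega$, except those in a first part with $\kappa=\omega$. It remains to check (W2) there. Let $h$ end at $p$. The extension $h'$ contains a tick, and the extension $h''$ contains a modal move. So each has either left this part or decreased $g$. Both therefore have weight at most $\omega^m\cdot2^{g(p)}$, and their sum is at most $w(h)$.

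The initial weight is below $\kappa^N$, so Lemma 9 finishes the proof. ∎

### Proof of Theorem B

Let $\alpha\in\{\omega_1,\infty\}$ and $\kappa=\alpha^-$. Apply Proposition 7 to $\mathcal A'$ with the single block $\alpha$, and let $N$ be its number. The allowed words are those in which every letter is $\kappa$.

Suppose $\mathrm{cl}(\mathcal A')\ge\alpha$. For each $\theta<\alpha$, some tree has $\theta\le r'<\infty$. Lemmas 8 and 9 give $\theta\le r<\infty$. Hence $\mathrm{cl}^{\leftrightarrow}(\mathcal A)\ge\alpha$.

Suppose instead that $\mathrm{cl}(\mathcal A')<\alpha$, so that Refuter wins. Take any tree with $r<\infty$. By Lemma 8, Eve wins the game of $\mathcal A'$. The sets $H_0\supseteq\dots\supseteq H_N$ form a chain, because $R_\kappa$ is monotone.

If the initial position were in $H_N$, this chain would cover every allowed word of length at most $N$, using $Z_m=H_{N-m}$. Lemma 5 would then contradict Lemma 6(a). So the initial position is not in $H_N$, and Lemma 10 gives $r<\kappa^N$. Since $N$ does not depend on the tree,
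$$\mathrm{cl}^{\leftrightarrow}(\mathcal A)\le\kappa^N<\alpha .$$

With $\alpha=\omega_1$, this shows that a countable two-way closure ordinal is at most $\omega^N$ for some finite $N$. With $\alpha=\infty$, it shows that every two-way closure ordinal is at most $\omega_1^{\,N}$ for some finite $N$.

In both cases, $\mathrm{cl}^{\leftrightarrow}(\mathcal A)\ge\alpha$ if and only if $\mathrm{cl}(\mathcal A')\ge\alpha$. This is decidable in time exponential in the size of $\mathcal A'$, hence doubly exponential in $n$. ∎

## References

1. B. Afshari, G. Barlucchi, G. E. Leigh. The limit of recursion in state-based systems. *FICS 2024*, EPTCS 435, 1–12. arXiv:2511.02594.
2. B. Afshari, G. Jäger, G. E. Leigh. An infinitary treatment of full mu-calculus. *WoLLIC 2019*.
3. B. Afshari, G. E. Leigh. On closure ordinals for the modal mu-calculus. *CSL 2013*, LIPIcs 23, 30–44.
4. A. Blumensath, M. Otto, M. Weyer. Decidability results for the boundedness problem. *Logical Methods in Computer Science* 10(3), 2014.
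5. M. Bojańczyk. Star height via games. *LICS 2015*.
6. M. Bojańczyk, C. Dittmann, S. Kreutzer. Decomposition theorems and model-checking for the modal μ-calculus. *CSL-LICS 2014*. arXiv:1405.2234.
7. M. Czarnecki. How fast can the fixpoints in modal mu-calculus be reached? *FICS 2010*.
8. M. J. Fischer, R. E. Ladner. Propositional dynamic logic of regular programs. *Journal of Computer and System Sciences* 18, 1979.
9. G. Fontaine. Continuous fragment of the mu-calculus. *CSL 2008*.
10. M. J. Gouveia, L. Santocanale. ℵ₁ and the modal μ-calculus. *Logical Methods in Computer Science* 15(4), 2019. arXiv:1704.03772.
11. E. Grädel, W. Thomas, T. Wilke (eds.). *Automata, Logics, and Infinite Games*. LNCS 2500, 2002.
12. G. C. Milanese, Y. Venema. Closure ordinals of the two-way modal μ-calculus. *WoLLIC 2019*.
13. D. Niwiński, P. Parys, M. Skrzypczak. A dichotomy theorem for ordinal ranks in MSO. *Logical Methods in Computer Science* 22(3), 2026. arXiv:2501.05385.
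14. J. Obdržálek. Fast mu-calculus model checking when tree-width is bounded. *CAV 2003*.
15. I. Walukiewicz. Pushdown processes: games and model-checking. *Information and Computation* 164, 2001.
16. W. Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. *Theoretical Computer Science* 200, 1998.
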